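\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mqsym}{\mathfrak{m}\mathrm{QSym}}
\newcommand{\mnsym}{\mathfrak{M}\mathrm{NSym}}
\newcommand{\msym}{\mathfrak{m}\mathrm{Sym}}
\newcommand{\Msym}{\mathfrak{M}\mathrm{Sym}}
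\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Gr}{Gr}

\title{A geometric realization of the $K$-theoretic quasisymmetric Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Pylyavskyy introduced a dual pair of Hopf algebras $\mqsym$ and $\mnsym$ as $K$-theoretic analogs of the quasisymmetric and noncommutative symmetric functions. We realize both over the integers, with their products, coproducts and distinguished bases, as the $K$-theory and $K$-homology of a direct limit of normal projective toric varieties. The $K$-theoretic ribbon functions are the twisted structure sheaves of the cell closures, and the multi-fundamental quasisymmetric functions form the dual basis. The structure sheaf of each torus-invariant subvariety expands with alternating signs. On each variety in the system, every topological $K$-class is a difference of algebraic vector bundles.

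As an application, we identify the Chevalley coefficients of these varieties with the M\"obius function of subword order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Stable Grothendieck polynomials are to $K$-theory what Schur functions are to cohomology. By work of Buch \cite{Buc02}, Brion \cite{Bri02, Bri05} and Lam--Pylyavskyy \cite{LP07}, the Schubert varieties $\Omega_\lambda$ in Grassmannians have the following properties.
\begin{enumerate}
\item The sheaves $\cO_{\Omega_\mu}(-1)$ with $\mu\subseteq\lambda$ form a basis for the $K$-homology of $\Omega_\lambda$. They are represented by dual stable Grothendieck polynomials. The structure sheaf of a Richardson subvariety expands into the $\cO_{\Omega_\mu}$ with alternating signs.
\item The $K$-theory ring of $\Omega_\lambda$ is a quotient of the ring $\msym$ of symmetric power series. The stable Grothendieck polynomials give the basis dual to the sheaves in (1).
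\item In the limit, the direct sum of subspaces makes $K$-theory and $K$-homology into dual Hopf algebras $\msym$ and $\Msym$.
\end{enumerate}

In 2007, Lam and Pylyavskyy \cite{LP07} extended the combinatorial side of this picture to quasisymmetric functions. They defined a Hopf algebra $\mqsym\supset\msym$ with a basis of \emph{multi-fundamental} functions, and its dual $\mnsym$ with a basis of $K$-theoretic ribbon functions. The name ``$K$-theoretic'' rested on analogy, since no space was known to play the role of the Grassmannian. Pechenik and Satriano \cite{PS26} single out the lack of a topological interpretation as a major obstacle in the subject. The problem is to find varieties for which (1)--(3) hold with $\mqsym$ and $\mnsym$ in place of $\msym$ and $\Msym$.

Parts of this problem were solved in \cite{PS26} and \cite{NST26}, as we discuss in Section~\ref{ssec:compare}. Here we establish all of (1)--(3), using the toric Richardson varieties in Grassmannians.

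\subsection{Summary of main results}
We work over $\C$. We index everything by binary words, together with one extra symbol $\eps$. A word of length $d-1$ has \textbf{degree} $d$, and $\eps$ has degree $0$. Thus the empty word $\varnothing$ has degree $1$. We write $u\le t$ if $u$ is a subsequence of $t$, and we declare $\eps$ to be the minimum of this order.

Each $t$ determines a normal projective toric variety $X_t$ of dimension $\deg t$, with an ample line bundle $\cO(1)$. The variety $X_s$ has an affine paving whose cell closures are copies of the $X_t$ with $t\le s$. Each torus-invariant subvariety is a product $X_{t_1}\times\dots\times X_{t_k}$, and we call the sequence $(t_1,\dots,t_k)$ its \textbf{type}. Section~\ref{ssec:fences} recalls these facts.

Write $G_t\in\mqsym$ for the multi-fundamental function, taken with the alternating signs customary in $K$-theory, and $\rho_t\in\mnsym$ for the dual basis. Let $G(X)$ be the Grothendieck group of coherent sheaves on $X$, and let $K(X)$ be its topological $K$-theory ring.

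\begin{IntroThm}\label{thm:A}
For each word $s$ there is an isomorphism
\[
G(X_s)\cong\Span_\Z\{\rho_t\mid t\le s\}\subset\mnsym
\]
which sends $[\cO_Z(-1)]$ to $\rho_{t_1}\cdots\rho_{t_k}$ for each torus-invariant subvariety $Z$ of type $(t_1,\dots,t_k)$. Moreover,
\[
[\cO_Z]=\sum_{u\le s}(-1)^{\dim Z-\deg u}\,c_u\,[\cO_{X_u}],
\]
where $c_u$ counts the ways to obtain $u$ from $t_1,\dots,t_k$ by inserting $0$, $1$ or nothing between each consecutive pair.
\end{IntroThm}

The dual statement identifies the $K$-theory ring.

\begin{IntroThm}\label{thm:B}
For each word $s$ there is a ring isomorphism
\[
K(X_s)\cong\mqsym\Big/\prod_{t\not\le s}\Z\,G_t .
\]
For $u\le s$, the image of $G_u$ is characterized by either of the conditions
\[
\chi\big(X_t,G_u\otimes\cO(-1)\big)=\delta_{u,t}\quad(t\le s),
\qquad\qquad
\chi(X_t,G_u)=\begin{cases}1&u\le t\\0&u\not\le t\end{cases}\quad(t\le s).
\]
Every element of $K(X_s)$ is a difference of classes of algebraic vector bundles.
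\end{IntroThm}

These two conditions are the ones that characterize the structure sheaves of opposite Schubert varieties in a Grassmannian, with subword order in place of containment of partitions.

The varieties $X_s$ have a direct limit $Q_\infty$, on which the direct sum of subspaces induces a multiplication \cite{GLL26}.

\begin{IntroThm}\label{thm:C}
There are dual isomorphisms of Hopf algebras over $\Z$
\[
K(Q_\infty)\cong\mqsym\qquad\text{and}\qquad\varinjlim G(X_s)\cong\mnsym
\]
which induce the isomorphisms of Theorems~\ref{thm:A} and~\ref{thm:B}. The pullback from the $K$-theory of Grassmannians is the inclusion $\msym\subset\mqsym$.
\end{IntroThm}

The coproduct on $K(Q_\infty)$ takes values in a completed tensor product, as it does on $\mqsym$.

\subsection{The Chevalley formula}
Let $\mu$ be the M\"obius function of the order $\le$. Bj\"orner \cite{Bj90} showed that, for words $u\le t$, the integer $(-1)^{\deg t-\deg u}\mu(u,t)$ counts the so-called normal embeddings of $u$ in $t$. These numbers turn out to describe multiplication by the hyperplane class.

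\begin{IntroThm}\label{thm:D}
In $G(X_t)$ we have
\[
[\cO_{X_t}]=\sum_{u\le t}[\cO_{X_u}(-1)]\qquad\text{and}\qquad[\cO_{X_t}(-1)]=\sum_{u\le t}\mu(u,t)\,[\cO_{X_u}].
\]
Dually, $(1-G_\varnothing)\,G_u=\sum_{t\ge u}\mu(u,t)\,G_t$ in $\mqsym$.
\end{IntroThm}

\subsection{Relation to the literature}\label{ssec:compare}
Baker and Richter \cite{BR08} identified the cohomology of $\Omega\Sigma\C\Pb^\infty$ with the quasisymmetric functions. Pechenik and Satriano \cite{PS26} studied the James model of this space and identified its rational $K$-theory with the ring of quasisymmetric power series over $\mathbb Q$. Their basis deforms the monomial basis and is not one of the bases of \cite{LP07}. They also show that the James model is not a normal ind-variety, which obstructs the use of structure sheaves there.

The closest earlier result is due to Nadeau, Spink and Tewari \cite{NST26}. They prove that grove polynomials are $K$-theoretically dual to the cells of the quasisymmetric flag variety, a reducible union of toric varieties. Among the grove polynomials are the truncations of the multi-fundamental functions to finitely many variables, so these truncations received their first geometric meaning in that work. Our theorems go further in three ways. The varieties are irreducible and normal. The untruncated functions appear, and so does the coproduct of $\mqsym$. Finally, $\mnsym$ is realized as a Hopf algebra with its ribbon basis.

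Gonzales, Le and Lowen \cite{GLL26} computed the homology and cohomology of $X_s$ and constructed $Q_\infty$. We rely on their geometric results, which we state in Theorem~\ref{thm:GLL}. The linear equivalence behind Proposition~\ref{prop:three} is the one they use in homology. The idea of producing vector bundles on toric varieties by way of homotopy $K$-theory comes from Anderson and Payne \cite{AP15}.

\subsection{Summary of proof strategy}
In Section~\ref{sec:homology} we make $\varinjlim G(X_s)$ into a ring. A single isomorphism of ideal sheaves gives a three-term product rule. Iterating this rule on products of projective spaces produces the set-valued fillings that define $G_t$. In Section~\ref{sec:ktheory} we dualize, prove the Chevalley formula and compare with the Grassmannian. Section~\ref{sec:bundles} shows that all classes are algebraic.

\section{Preliminaries}

\subsection{The Hopf algebras $\mqsym$ and $\mnsym$}
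Let $\mqsym$ be the ring of quasisymmetric power series in $x_1,x_2,\dots$ with integer coefficients and no bound on the degree. Its elements are the infinite $\Z$-linear combinations of the monomial functions
\[
M_\gamma=\sum_{i_1<\dots<i_m}x_{i_1}^{\gamma_1}\cdots x_{i_m}^{\gamma_m},
\]
where $\gamma$ runs over compositions. The coproduct sends $f$ to $f(x_1,x_2,\dots,y_1,y_2,\dots)$.

\begin{Df}[\cite{LP07}]
Let $t$ be a word of degree $d$. A \textbf{filling} of $t$ is a sequence $S_1,\dots,S_d$ of nonempty finite sets of positive integers with $\max S_j\le\min S_{j+1}$ for all $j$, the inequality being strict when $t_j=1$. Set
\[
G_t=\sum_{\text{fillings}}(-1)^{|S_1|+\dots+|S_d|-d}\prod_{j=1}^d\prod_{i\in S_j}x_i,\qquad G_\eps=1 .
\]
\end{Df}

The multi-fundamental function of \cite{LP07} is the unsigned series $(-1)^dG_t(-x)$. The lowest term of $G_t$ is a fundamental quasisymmetric function of degree $d$. Hence each element of $\mqsym$ is uniquely an infinite $\Z$-linear combination of the $G_t$. Note that $G_\varnothing=1-\prod_i(1-x_i)$.

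The Hopf algebra $\mnsym$ consists of the linear functionals on $\mqsym$ that vanish in large degree. Let $H_\gamma$ be the basis dual to $M_\gamma$. By the standard duality between quasisymmetric and noncommutative symmetric functions, $\mnsym$ is the free associative algebra on $H_1,H_2,\dots$, with
\[
H_\gamma=H_{\gamma_1}\cdots H_{\gamma_m},\qquad\Delta H_k=\sum_{i+j=k}H_i\otimes H_j,\qquad H_0=1 .
\]
Let $\rho_t$ be the basis dual to $G_t$. Up to the sign change above, it is the ribbon basis of \cite{LP07}. Writing $[x^\gamma]$ for the coefficient of $x_1^{\gamma_1}\cdots x_m^{\gamma_m}$, duality gives
\begin{equation}\label{eq:H}
H_\gamma=\sum_t\big([x^\g amma]G_t\big)\,\rho_t .
\end{equation}

\subsection{Fence polytopes and their toric varieties}\label{ssec:fences}
For a word $t$ of degree $d$, let
\[
P_t=\{z\in[0,1]^d\mid z_j\le z_{j+1}\text{ if }t_j=0,\ \ z_j\ge z_{j+1}\text{ if }t_j=1\}.
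\]
Let $X_t$ be the toric variety of $P_t$, and let $\cO(1)$ be the corresponding ample line bundle. The variety $X_\eps$ is a point. We write $(k)$ for the word $0\cdots0$ of degree $k$, with $(0)=\eps$. Then $X_{(k)}=\Pb^k$ with its usual $\cO(1)$.

For a sequence of words $\bt=(t_1,\dots,t_k)$, put $P_\bt=P_{t_1}\times\dots\times P_{t_k}$ and $X_\bt=X_{t_1}\times\dots\times X_{t_k}$. On $X_\bt$, the symbol $\cO(1)$ denotes the external product of the bundles on the factors.

\begin{Df}
A \textbf{face embedding} $P_\bu\to P_\bt$ is an affine bijection onto a face with the following form. Each coordinate of the target is either a constant or a coordinate of the source, and the source coordinates appear in weakly increasing order. We use the same name for the induced closed embedding $X_\bu\to X_\bt$.
\end{Df}

Composites and products of face embeddings are face embeddings, and $\cO(1)$ pulls back to $\cO(1)$. A face of $P_s$ is obtained by equating some adjacent coordinates and setting some coordinates to $0$ or $1$. Reading its nonconstant blocks of coordinates from left to right exhibits it as the image of a unique face embedding $P_\bt\to P_s$. The sequence $\bt$ is the \textbf{type} of the face and of the corresponding subvariety.

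In \cite{GLL26} the same polytopes appear as base polytopes of snake matroids. Our coordinates $z_j$ are the partial sums of theirs, shifted to lie in $[0,1]$. Under this change of coordinates, face embeddings are their slither morphisms. We need the following results.

\begin{Thm}[Gonzales--Le--Lowen]\label{thm:GLL}\leavevmode
\begin{enumerate}
\item \cite[\S\S4.1--4.2]{GLL26} The variety $X_s$ has an affine paving with one cell for each $t\le s$. The closure of this cell is the image of a face embedding $X_t\to X_s$.
\item \cite[\S4.3]{GLL26} If $s$ is a single word, then any two face embeddings $X_\bt\to X_s$ are homotopic.
\item \cite[\S6]{GLL26} Each $X_\bt$ embeds in a Grassmannian as a Richardson variety. Products of the $X_t$ embed by the direct sum of subspaces. Face embeddings are restrictions of coordinate inclusions of Grassmannians.
\item \cite[\S7.1]{GLL26} Let $s(i)=1010\cdots$ be the alternating word of degree $i$, and let $Q_\infty$ be the direct limit of the $X_{s(i)}$ along face embeddings. These embeddings are cofibrations, and $Q_\infty\times Q_\infty$ is the direct limit of the $X_{s(i)}\times X_{s(i)}$. There is a multiplication $m\colon Q_\infty\times Q_\infty\to Q_\infty$ whose restriction to each $X_{s(i)}\times X_{s(j)}$ is homotopic to a face embedding into some $X_{s(l)}\subset Q_\infty$.
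\end{enumerate}
\end{Thm}

Every $X_\bt$ has a face embedding into some $X_{s(i)}$. Indeed, $P_\bt$ is a face of $P_w$ for $w=t_1\,01\,t_2\,01\cdots01\,t_k$, and $w\le s(i)$ for large $i$.

\subsection{$K$-theory of paved varieties}
Let $X$ be a projective scheme. Baum, Fulton and MacPherson \cite{BFM79} construct a natural map from $G(X)$ to topological $K$-homology. It yields a pairing
\[
\langle-,-\rangle\colon K(X)\times G(X)\to\Z
\]
which is multiplicative for external products. For a morphism $f$ and an algebraic vector bundle $E$, it satisfies
\[
\langle f^*\xi,\alpha\rangle=\langle\xi,f_*\alpha\rangle,\qquad\langle\xi\cdot[E],\alpha\rangle=\langle\xi,E\otimes\alpha\rangle,\qquad\langle1,\alpha\rangle=\chi(\alpha).
\]
For a closed subvariety $Z$ we write $\chi(Z,\xi)=\langle\xi,[\cO_Z]\rangle$.

An \textbf{affine paving} of $X$ is a chain of closed subsets $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_N=X$ in which each cell $C_i=Y_i\setminus Y_{i-1}$ is an affine space. The next lemma is standard.

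\begin{Lm}\label{lm:paved}
Suppose the projective scheme $X$ has an affine paving. Then the classes $[\cO_{\overline C_i}]$ form a basis of $G(X)$, the pairing identifies $K(X)$ with $\Hom(G(X),\Z)$, and $K^1(X)=0$.
\end{Lm}

\begin{proof}
The classes $[\cO_{\overline C_i}]$ generate $G(X)$, by the localization sequence and the equality $G(\A^n)=\Z$. The long exact sequences of the pairs $(Y_i,Y_{i-1})$ show that $K^1(X)=0$. They also give a basis $\xi_1,\dots,\xi_N$ of $K(X)$ in which $\xi_i|_{Y_i}$ is the image of a generator of $K(Y_i,Y_{i-1})\cong\Z$. In particular, $\xi_i$ pairs to zero with every class supported on $Y_{i-1}$.

Let $f\colon W\to\overline C_i$ be a resolution of singularities which is an isomorphism over $C_i$. Then $f_*[\cO_W]-[\cO_{\overline C_i}]$ is supported on $Y_{i-1}$. The class $f^*\xi_i$ comes from a generator of $K(W,W\setminus C_i)$, so it is the class of a point up to sign. Hence
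\[
\langle\xi_i,[\cO_{\overline C_i}]\rangle=\langle f^*\xi_i,[\cO_W]\rangle=\pm1 .
\]
The matrix $\langle\xi_i,[\cO_{\overline C_j}]\rangle$ is therefore triangular with diagonal entries $\pm1$, and the lemma follows.
\end{proof}

\begin{Cor}\label{cor:paved}
Let $X$ and $Y$ be projective varieties with affine pavings. Then homotopic morphisms $X\to Y$ induce the same map $G(X)\to G(Y)$. The external product $G(X)\otimes G(Y)\to G(X\times Y)$ is an isomorphism.
\end{Cor}

\begin{proof}
The pushforward on $G$ is the transpose of the pullback on $K$. The products of cells pave $X\times Y$.
\end{proof}

\section{$K$-homology}\label{sec:homology}

\subsection{The limit bialgebra}
Put $\cG=\varinjlim G(X_{s(i)})$. By Theorem~\ref{thm:GLL}(2) and Corollary~\ref{cor:paved}, all face embeddings of $X_\bt$ into the varieties $X_{s(i)}$ induce the same map
\[
j\colon G(X_\bt)\to\cG .
\]
These maps are compatible with pushforward along face embeddings. Define
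\[
o_t=j[\cO_{X_t}],\qquad r_t=j[\cO_{X_t}(-1)].
\]
By the projection formula, tensoring with $\cO(-1)$ commutes with pushforward along face embeddings. It therefore defines an automorphism $\tau$ of the group $\cG$, and $\tau(o_t)=r_t$.

\begin{Lm}\label{lm:basis}
Each of $\{o_t\}$ and $\{r_t\}$ is a basis of $\cG$. For a word $s$, the map $j\colon G(X_s)\to\cG$ is injective, with image
\[
\Span_\Z\{o_t\mid t\le s\}=\Span_\Z\{r_t\mid t\le s\}.
\]
\end{Lm}

\begin{proof}
By Theorem~\ref{thm:GLL}(1) and Lemma~\ref{lm:paved}, the classes $[\cO_{X_t}]$ with $t\le s$ form a basis of $G(X_s)$. Each of them is independent of the face embedding used to define it. So a face embedding $X_s\to X_{s'}$ maps this basis injectively into the basis of $G(X_{s'})$. This proves the claims about the $o_t$. The claims about the $r_t$ follow because tensoring with $\cO(-1)$ is an automorphism of each $G(X_s)$.
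\end{proof}

For $\alpha\in G(X_s)$ and $\beta\in G(X_{s'})$, define
\[
j(\alpha)\cdot j(\beta)=j(\alpha\boxtimes\beta),\qquad\text{where }\alpha\boxtimes\beta\in G(X_{(s,s')}).
\]
Since products of face embeddings are face embeddings, this is well defined. For the same reason, the formula remains true for classes on arbitrary $X_\bt$ and $X_\bu$. The product is thus associative, with unit $o_\eps=r_\eps$, and $\tau$ is a ring automorphism.

Pushforward along the diagonal gives maps $G(X_\bt)\to G(X_\bt\times X_\bt)=G(X_\bt)\otimes G(X_\bt)$. They commute with face embeddings, so they define a coproduct $\Delta$ on $\cG$, with counit $\chi$. The diagonal of a product is the product of the diagonals, up to reordering the factors. Hence $\Delta$ is a ring homomorphism, and $\cG$ is a bialgebra.

\subsection{A three-term relation}

\begin{Prop}\label{prop:three}
For binary words $a$ and $b$, possibly empty, we have
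\[
o_a\,o_b=o_{a0b}+o_{a1b}-o_{ab}\qquad\text{and}\qquad r_a\,r_b=r_{a0b}+r_{a1b}-r_{ab}.
\]
\end{Prop}

\begin{proof}
We work on $X=X_{a01b}$. Let $p=\deg a+1$, so that $z_{p-1}\le z_p\ge z_{p+1}$ on $P_{a01b}$. Exactly three facets have an equation involving $z_p$. We list them, together with the intersection of the last two.
\[
\begin{array}{c|c|c}
\text{subvariety}&\text{equation}&\text{type}\\\hline
D_0&z_p=1&(a,b)\\
D_1&z_p=z_{p+1}&a0b\\
D_2&z_p=z_{p-1}&a1b\\
D_1\cap D_2&z_{p-1}=z_p=z_{p+1}&ab
\end{array}
\]
The $p$-th standard basis vector pairs with the primitive inner normals of these three facets to give $-1$, $1$ and $1$. It pairs to zero with all other facet normals. The corresponding character is thus a rational function with divisor $\pm(D_1+D_2-D_0)$, and
\[
\cO_X(-D_0)\cong\cO_X(-D_1-D_2).
\]
Since $X$ is normal, these reflexive sheaves are the ideal sheaves of the reduced subschemes $D_0$ and $D_1\cup D_2$. It follows that $[\cO_{D_0}]=[\cO_{D_1\cup D_2}]$ in $G(X)$.

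Next, the scheme-theoretic intersection $D_1\cap D_2$ is reduced. Indeed, consider an affine toric chart, whose coordinate ring is spanned by the characters in a cone. The ideal of an orbit closure is spanned by the characters outside the corresponding face of that cone. The sum of two such ideals is spanned by the characters outside the intersection of the two faces, so it is again of this form.

The exact sequence
\[
0\to\cO_{D_1\cup D_2}\to\cO_{D_1}\oplus\cO_{D_2}\to\cO_{D_1\cap D_2}\to0
\]
now gives $[\cO_{D_0}]=[\cO_{D_1}]+[\cO_{D_2}]-[\cO_{D_1\cap D_2}]$. Applying $j$ yields the first formula. Applying $\tau$ to it yields the second.
\end{proof}

Iterating the relation gives, for binary words $t_1,\dots,t_k$,
\begin{equation}\label{eq:iterate}
r_{t_1}\cdots r_{t_k}=\sum_{e_1,\dots,e_{k-1}\in\{0,1,\varnothing\}}(-1)^{\#\{i\,\mid\,e_i=\varnothing\}}\;r_{t_1e_1t_2\cdots e_{k-1}t_k}.
\end{equation}
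The same formula holds for the $o_t$.

\subsection{Identification with $\mnsym$}

\begin{Lm}\label{lm:fillings}
For each composition $\gamma=(\gamma_1,\dots,\gamma_k)$, we have
\[
r_{(\gamma_1)}\cdots r_{(\gamma_k)}=\sum_t\big([x^\gamma]G_t\big)\,r_t .
\]
\end{Lm}

\begin{proof}
Let $S_1,\dots,S_d$ be a filling of a word $t$ with monomial $x^\gamma$, and put $I_i=\{l\mid i\in S_l\}$. Because the sets $S_l$ weakly increase, $I_i$ is an interval of $\gamma_i$ indices. The letters of $t$ between consecutive indices of $I_i$ are all $0$.

Every $S_l$ is nonempty, so the intervals $I_1,\dots,I_k$ cover $\{1,\dots,d\}$ from left to right. For each $i<k$ there are two possibilities.
\begin{itemize}
\item If $\min I_{i+1}=\max I_i$, put $e_i=\varnothing$.
\item If $\min I_{i+1}=\max I_i+1$, let $e_i\in\{0,1\}$ be the letter of $t$ between these two indices.
\end{itemize}
Then $t=(\gamma_1)\,e_1\,(\gamma_2)\cdots e_{k-1}\,(\gamma_k)$, and the number of empty $e_i$ is $\sum_l|S_l|-d$.

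Conversely, any choice of $e_1,\dots,e_{k-1}$ determines the word $t$ and the intervals $I_i$, and hence a filling. We obtain a sign-preserving bijection between pairs consisting of a word and a filling with monomial $x^\gamma$, and the terms of \eqref{eq:iterate} for $t_i=(\gamma_i)$.
\end{proof}

On $\Pb^k$, let $x=1-[\cO(-1)]$ be the class of a hyperplane. Since $\chi(\Pb^n,\cO(-1))=0$ for $n>0$, we have
\begin{equation}\label{eq:proj}
\langle x^i,[\cO_{\Pb^l}(-1)]\rangle=\delta_{i,l}\qquad(i\ge0,\ 0\le l\le k).
\end{equation}

\begin{Thm}\label{thm:iso}
The linear map $\varphi\colon\mnsym\to\cG$ with $\varphi(\rho_t)=r_t$ is an isomorphism of bialgebras. It sends $H_k$ to $r_{(k)}$.
\end{Thm}

\begin{proof}
The map is bijective by Lemma~\ref{lm:basis}. By \eqref{eq:H} and Lemma~\ref{lm:fillings},
\[
\varphi(H_{\gamma_1}\cdots H_{\gamma_k})=r_{(\gamma_1)}\cdots r_{(\gamma_k)} .
\]
Hence $\varphi$ is a ring homomorphism with $\varphi(H_k)=r_{(k)}$.

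Both coproducts are ring homomorphisms, so it suffices to compare them on these generators. Let $\delta$ be the diagonal of $\Pb^k$. By \eqref{eq:proj},
\[
\langle x^i\boxtimes x^l,\delta_*[\cO_{\Pb^k}(-1)]\rangle=\langle x^{i+l},[\cO_{\Pb^k}(-1)]\rangle=\delta_{i+l,k}.
\]
Thus $\Delta r_{(k)}=\sum_{i+l=k}r_{(i)}\otimes r_{(l)}$, as required. The counits agree because $\chi(r_{(k)})=0$ for $k>0$.
\end{proof}

In particular $\cG$ has an antipode, and $\varphi$ is an isomorphism of Hopf algebras.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The isomorphism is $\varphi^{-1}\circ j$, and its image is given by Lemma~\ref{lm:basis}. If $Z$ has type $(t_1,\dots,t_k)$, then $j[\cO_Z(-1)]=r_{t_1}\cdots r_{t_k}$ and $j[\cO_Z]=o_{t_1}\cdots o_{t_k}$. Expand the latter by \eqref{eq:iterate}. A term with $c$ empty insertions has degree $\dim Z-c$ and sign $(-1)^c$, so no cancellation occurs and the stated formula follows.
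\end{proof}

\begin{Ex}
The variety $X_{01}$ is the cone over a smooth quadric surface. The divisor $D_0=\Pb^1\times\Pb^1$ is a hyperplane section missing the vertex. The divisor $D_1\cup D_2$ is a pair of planes meeting in a line. The relation reads $o_\varnothing^2=o_0+o_1-o_\varnothing$. Multiplying once more gives the class of $(\Pb^1)^3$:
\[
o_\varnothing^3=o_{00}+o_{01}+o_{10}+o_{11}-2o_0-2o_1+o_\varnothing .
\]
The coefficient $-2$ of $o_0$ equals $[x_1x_2x_3]G_0$. It records the fillings $(\{1\},\{2,3\})$ and $(\{1,2\},\{3\})$.
\end{Ex}

\section{$K$-theory}\label{sec:ktheory}

\subsection{Dualizing}
By Lemma~\ref{lm:paved}, the varieties $X_{s(i)}$ and their squares have no odd $K$-theory. The Milnor exact sequence and Theorem~\ref{thm:GLL}(4) therefore give
\[
K(Q_\infty)=\varprojlim K(X_{s(i)})=\Hom(\cG,\Z),\qquad K(Q_\infty\times Q_\infty)=\Hom(\cG\otimes\cG,\Z).
\]
The product on $K(Q_\infty)$ is pullback along the diagonal, so it is the transpose of $\Delta$. The map $m^*$ is the transpose of the product on $\cG$, again by Theorem~\ref{thm:GLL}(4). Since $\Hom(\mnsym,\Z)=\mqsym$, Theorem~\ref{thm:iso} and Lemma~\ref{lm:basis} have the following dual form.

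\begin{Thm}\label{thm:dual}
The transpose of $\varphi$ is an isomorphism of Hopf algebras $K(Q_\infty)\cong\mqsym$, under which $\langle G_u,r_t\rangle=\delta_{u,t}$. The restriction $K(Q_\infty)\to K(X_s)$ is surjective, with kernel $\prod_{t\not\le s}\Z\,G_t$.
\end{Thm}

The power series attached to a class can be read off from products of projective spaces. On $(\Pb^k)^n$, let $x_i$ be the pullback of $x$ from the $i$-th factor.

\begin{Cor}\label{cor:restrict}
The pullback of $f\in\mqsym=K(Q_\infty)$ along any face embedding of $(\Pb^k)^n$ is $f(x_1,\dots,x_n,0,0,\dots)$.
\end{Cor}

\begin{proof}
We have $K((\Pb^k)^n)=\Z[x_1,\dots,x_n]/(x_1^{k+1},\dots,x_n^{k+1})$. Let $0\le c_i\le k$. By \eqref{eq:proj}, the coefficient of $x_1^{c_1}\cdots x_n^{c_n}$ in the pullback is
\[
\langle f,r_{(c_1)}\cdots r_{(c_n)}\rangle=\langle f,H_{c_1}\cdots H_{c_n}\rangle .
\]
Since $f$ is quasisymmetric, this is the coefficient of the same monomial in $f$.
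\end{proof}

For example, the bundles $\cO(-1)$ define an element of $K(Q_\infty)$. By Corollary~\ref{cor:restrict}, it is $\prod_i(1-x_i)=1-G_\varnothing$.

\subsection{The Chevalley formula}
Define a linear map $\sigma\colon\cG\to\cG$ by $\sigma(r_t)=\sum_{u\le t}r_u$. Each subsequence of $t$ is counted once, however many embeddings it has, and the sum includes $u=\eps$.

\begin{Lm}\label{lm:sigma}
The map $\sigma$ is a ring homomorphism.
\end{Lm}

\begin{proof}
Clearly $\sigma(1)=1$. By Proposition~\ref{prop:three}, we must show that
\begin{equation}\label{eq:sigma}
\sigma(r_a)\,\sigma(r_b)=\sigma(r_{a0b})+\sigma(r_{a1b})-\sigma(r_{ab})
\end{equation}
for binary words $a$ and $b$. The coefficient of $r_\eps$ is $1$ on both sides.

Let $w$ be a binary word of length $N$. Let $p$ be the length of the longest prefix of $w$ which is a subsequence of $a$. Let $q$ be the length of the longest suffix of $w$ which is a subsequence of $b$. We show that on each side of \eqref{eq:sigma}, the coefficient of $r_w$ is $1$ if $p+q\ge N-1$ and $0$ otherwise.

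Consider the right side. If $p+q\ge N$, then $w$ is a subsequence of all three words. If $p+q=N-1$, then $w\not\le ab$, and $w\le acb$ holds for exactly one letter $c$, namely $c=w_{p+1}$. If $p+q\le N-2$, then $w$ is a subsequence of none of them.

Now expand the left side using Proposition~\ref{prop:three}. Up to sign, $r_w$ arises in the following ways.
\begin{itemize}
\item It arises with sign $+$ from $r_ur_v$ when $w=u\,w_i\,v$ with $u\le a$ and $v\le b$. This happens for those $1\le i\le N$ with $N-q\le i\le p+1$.
\item It arises with sign $+$ from $r_\eps r_w$ when $q=N$, and from $r_wr_\eps$ when $p=N$. We record these as the cases $i=0$ and $i=N+1$.
\item It arises with sign $-$ from $r_ur_v$ when $w=uv$ with $u\le a$ and $v\le b$. This happens when the length $i$ of $u$ satisfies $N-q\le i\le p$.
\end{itemize}
So the coefficient is the number of integers in $[N-q,p+1]$ minus the number in $[N-q,p]$. This is $1$ if $p+1\ge N-q$ and $0$ otherwise.
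\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The exact sequences $0\to\cO_{\Pb^i}(-1)\to\cO_{\Pb^i}\to\cO_{\Pb^{i-1}}\to0$ give
\[
\tau^{-1}(r_{(k)})=o_{(k)}=r_{(0)}+\dots+r_{(k)}=\sigma(r_{(k)}).
\]
The $r_{(k)}$ generate the ring $\cG$ by Theorem~\ref{thm:iso}, so Lemma~\ref{lm:sigma} gives $\sigma=\tau^{-1}$. Hence $o_t=\sum_{u\le t}r_u$ for all $t$. M\"obius inversion gives $r_t=\sum_{u\le t}\mu(u,t)\,o_u$. Both identities hold in $G(X_t)$ by Lemma~\ref{lm:basis}.

Finally, $1-G_\varnothing$ is the class of $\cO(-1)$. So the coefficient of $G_t$ in $(1-G_\varnothing)G_u$ is
\[
\langle G_u,\tau(r_t)\rangle=\sum_{v\le t}\mu(v,t)\,\langle G_u,r_v\rangle .
\]
This equals $\mu(u,t)$ if $u\le t$, and it is $0$ otherwise.
\end{proof}

\subsection{Relationship to the Grassmannian}
Let $S$ be the tautological subbundle on a Grassmannian, and write formally $[S]=\sum_i[L_i]$ as a sum of line bundles. Buch \cite{Buc02} shows that the structure sheaf of the Schubert variety of codimension $|\lambda|$ indexed by $\lambda$ has class
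\[
\mathfrak G_\lambda(1-[L_1],1-[L_2],\dots),
\]
where $\mathfrak G_\lambda\in\msym$ is the stable Grothendieck polynomial. We denote this expression by $\mathfrak G_\lambda(S)$. It is unchanged when a trivial summand is added to $S$.

\begin{Prop}\label{prop:grass}
Under the embedding of $X_s$ as a Richardson variety, the Schubert class $\mathfrak G_\lambda(S)$ pulls back to the image of $\mathfrak G_\lambda\in\mqsym$ in $K(X_s)$.
\end{Prop}

\begin{proof}
Let $S_\bt$ be the restriction of the tautological subbundle to $X_\bt$. By Theorem~\ref{thm:GLL}(3), its pullback along a face embedding $X_\bu\to X_\bt$ is the sum of $S_\bu$ and a trivial bundle. The classes $\mathfrak G_\lambda(S_\bt)$ are therefore compatible, and they define an element $f\in K(Q_\infty)$.

On $(\Pb^k)^n$, the bundle $S_\bt$ is the direct sum of the bundles $\cO(-1)$ from the factors. Thus $f$ restricts to $\mathfrak G_\lambda(x_1,\dots,x_n)$ for all $k$ and $n$. By Corollary~\ref{cor:restrict}, $f=\mathfrak G_\lambda$.
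\end{proof}

Theorem~\ref{thm:C} is the combination of Theorems~\ref{thm:iso} and~\ref{thm:dual} with Proposition~\ref{prop:grass}.

\section{Algebraic vector bundles}\label{sec:bundles}

The tautological bundle accounts only for the symmetric power series. We now show that the remaining classes are algebraic as well.

Let $K^{\mathrm{alg}}$ denote algebraic $K$-theory, and let $KH$ denote Weibel's homotopy $K$-theory \cite{Wei89}. Topological $K$-theory is homotopy invariant, so the comparison map from $K^{\mathrm{alg}}$ to it factors through $KH$. We use two results about schemes of finite type over $\C$.
\begin{itemize}
\item (Haesemeyer \cite{Hae04}.) Suppose $f\colon Y'\to Y$ is proper and is an isomorphism over the complement of a closed subscheme $Z$. Then the relative groups satisfy $KH_*(Y,Z)\cong KH_*(Y',f^{-1}Z)$.
\item (Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW09}.) For a toric variety $X$, the map $K^{\mathrm{alg}}_*(X)\to KH_*(X)$ is a split surjection.
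\end{itemize}

\begin{Prop}\label{prop:algebraic}
Let $X$ be a projective toric variety with an affine paving. Then every element of $K(X)$ is a difference of classes of algebraic vector bundles.
\end{Prop}

\begin{proof}
Since $X$ is projective, $K_0^{\mathrm{alg}}(X)$ is the Grothendieck group of vector bundles. It surjects onto $KH_0(X)$. It thus suffices to show that $KH_0(Y_i)\to K(Y_i)$ is surjective for each closed set $Y_i$ in the paving. We use induction on $i$, the case $Y_0=\emptyset$ being trivial.

Identify $C_i$ with $\A^n$, and let $Y'$ be the closure of the diagonal copy of $\A^n$ in $Y_i\times\Pb^n$. The projections of $Y'$ to $Y_i$ and to $\Pb^n$ are proper, and both are isomorphisms over $\A^n$. We obtain
\[
KH_*(Y_i,Y_{i-1})\cong KH_*(Y',Y'\setminus\A^n)\cong KH_*(\Pb^n,\Pb^{n-1}),
\]
compatibly with the corresponding excision isomorphisms in topology.

The theories $KH$ and $K^{\mathrm{alg}}$ agree on smooth varieties. By the projective bundle formula, the last group is therefore $K^{\mathrm{alg}}_*(\C)$. In degree $-1$ it vanishes. In degree $0$ it is generated by the class of a point, which also generates $K(\Pb^n,\Pb^{n-1})$. So we have a commutative diagram with exact rows
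\[
\begin{array}{ccccccc}
KH_0(Y_i,Y_{i-1})&\longrightarrow&KH_0(Y_i)&\longrightarrow&KH_0(Y_{i-1})&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
K(Y_i,Y_{i-1})&\longrightarrow&K(Y_i)&\longrightarrow&K(Y_{i-1})
\end{array}
\]
whose left vertical map is surjective. The right vertical map is surjective by induction, and hence so is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:dual} gives the ring isomorphism and the formula
\[
\chi(X_t,G_u\otimes\cO(-1))=\langle G_u,r_t\rangle=\delta_{u,t}.
\]
By Theorem~\ref{thm:D}, we have $\chi(X_t,G_u)=\sum_{v\le t}\langle G_u,r_v\rangle$, which is the second formula. Either formula determines the class, by Lemmas~\ref{lm:paved} and~\ref{lm:basis}. The last claim is Proposition~\ref{prop:algebraic}.
\end{proof}

\begin{Rmk}
In a Grassmannian, Brion \cite{Bri02} proves alternation of signs for every subvariety with rational singularities. Theorem~\ref{thm:A} covers the torus-invariant subvarieties of $X_s$, which include its Richardson subvarieties. We do not know whether alternation holds for all subvarieties of $X_s$ with rational singularities.
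\end{Rmk}

\end{document}
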